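\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Kl}{\operatorname{Kl}}

\title[Manin's conjecture for a singular cubic threefold]{Manin's conjecture for a cubic threefold\\ with $\mathbf{T}_{4,4,4}$ singularity type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 14G05, 11L05}

\begin{document}

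\begin{abstract}
We prove Manin's conjecture, with the predicted constant and a power-saving error term, for the cubic threefolds
$x_1x_2x_3+w(a_1x_1^2+a_2x_2^2+a_3x_3^2)=zw^2$. They compactify the total spaces of pencils of Markoff type surfaces. Each has a single singular point and a finite automorphism group. The problem reduces to a cubic congruence in three variables which lies exactly at the square-root barrier. We pass the barrier using an average estimate for incomplete Kloosterman sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT,BM} predicts the number of rational points of bounded height on a Fano variety from its geometry. This paper concerns cubic threefolds over $\Q$. Let $H$ be the height on $\mathbb{P}^4(\Q)$ given by the largest absolute value of a system of coprime integer coordinates. For an open subset $U$ of a cubic threefold $V\subset\mathbb{P}^4$, put
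\[
N_{U,H}(B)=\#\{x\in U(\Q) : H(x)\leq B\}.
\]
Suppose that $V$ has terminal singularities and Zariski dense rational points, and let $b$ be the rank of its divisor class group. Once the accumulating subsets are removed, one expects
\[
N_{U,H}(B)\sim c_{V,H}B^2(\log B)^{b-1}.
\]
The constant was predicted by Peyre \cite{Peyre}, and in the singular case by Batyrev and Tschinkel \cite{BT}. Rational planes must certainly be removed, since each contains $\gg B^3$ points of height at most $B$.

The conjecture is known for toric varieties \cite{BTtoric} and for equivariant compactifications of vector groups \cite{CLT}. Much less is known for cubic threefolds without a large group action. The basic example is the Segre cubic
\[
x_1+\dots+x_6=x_1^3+\dots+x_6^3=0,
\]
which has ten nodes, the largest possible number. Vaughan and Wooley \cite{VW} found the order of magnitude $B^2(\log B)^5$, and la Bret\`eche \cite{Br} proved the asymptotic formula. In dimension four, Blomer, Br\"udern and Salberger \cite{BBS} obtained a power saving for
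\[
x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0,
\]
and Browning, Munshi and Wang \cite{BMW} recently proved a smoothly weighted asymptotic formula for
\[
x_1y_1^2+x_2y_2^2+x_3y_3^2=0.
\]
Both of these fourfolds are singular along a plane.

We treat cubic threefolds with only one singular point. Fix non-zero integers $a_1,a_2,a_3$, set
\[
Q(\bx)=a_1x_1^2+a_2x_2^2+a_3x_3^2,\qquad F(\bx,w)=x_1x_2x_3+wQ(\bx),
\]
and let $V\subset\mathbb{P}^4$ be defined by
\begin{equation}\label{V}
F(\bx,w)=zw^2.
\end{equation}
The only singular point is $\bx=\mathbf{0}$, $w=0$, and it has type $\mathbf{T}_{4,4,4}$ (see \cite{Vik} for the singularities of cubic threefolds). The hyperplane $w=0$ cuts out three planes, whose complement is the total space of the pencil of surfaces $t_1t_2t_3+Q(\bt)=k$. For $a_1=a_2=a_3=-1$ these are the Markoff surfaces studied in \cite{GS}. The total space is then the $\mathrm{SL}_2$-character variety of the free group of rank two, and $-2-z/w$ is the trace of the commutator of the generators.

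Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. We let $U\subset V$ be the open subset given by
\[
w\prod_{i=1}^3(x_i^2-4a_ja_kw^2)\neq0.
\]
Thus we remove the three planes and six quadric cones.

Every integral solution of \eqref{V} with $w\geq1$ satisfies $w\mid x_1x_2x_3$. We can therefore write $w=w_1w_2w_3$ and $x_i=w_iy_i$, and the equation becomes
\begin{equation}\label{torsor}
y_1y_2y_3+a_1w_1^2y_1^2+a_2w_2^2y_2^2+a_3w_3^2y_3^2=zw_1w_2w_3.
\end{equation}
We read this as a congruence modulo $w$ and sum over $y_1,y_2,y_3$ simultaneously. Le Boudec \cite{LB} used this technique for a cubic surface of type $2\mathbf{A}_2+\mathbf{A}_1$, where the congruence is $y_1y_2y_3\equiv m$. In our case $\by$ typically ranges over a box of volume $w^2$. The expected number of solutions is about $w$, and square-root cancellation in the complete exponential sums gives an error term of the same size.

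Friedlander and Iwaniec \cite{FI} passed the corresponding barrier for the ternary divisor function. Their theorem does not apply to \eqref{torsor}, but we use their idea of merging two dual variables into the numerator of an incomplete Kloosterman sum. The factorization of $w$ then lets us conclude with a fourth moment argument of the kind introduced by Kloosterman \cite{Kl}. We always single out the largest $w_i$. This amounts to choosing the best of three pencils of quadrics, as Heath-Brown \cite{HB} does with pencils of conics on cubic surfaces. We obtain the following result.

\begin{theorem}\label{main}
There are an absolute constant $\delta>0$ and a polynomial $P$ of degree $2$ such that, for $B\geq1$,
\[
N_{U,H}(B)=B^2P(\log B)+O(B^{2-\delta}).
\]
The leading coefficient of $P$ is the constant $c_{V,H}>0$ predicted by Peyre and Batyrev--Tschinkel, which is given in \eqref{constant}.
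\end{theorem}

We shall see that $b=3$, so this proves Manin's conjecture for $V$. To our knowledge, it had not been established for any cubic threefold with a single singular point. The automorphism group of $V$ is finite, so the theorems on equivariant compactifications do not apply. We have not tried to optimize $\delta$.

Section \ref{prelim} collects auxiliary estimates. In Section \ref{sectorsor} we decompose the set of solutions according to \eqref{torsor}. Section \ref{peyre} computes the predicted constant, and Section \ref{proof} proves Theorem \ref{main}.

We write $e(x)=\exp(2\pi\sqrt{-1}x)$ and $a=2|a_1a_2a_3|$. A bar denotes an inverse to the relevant modulus. Implied constants may depend on the $a_i$ and on an arbitrarily small $\eps>0$. The letter $C$ denotes an absolute constant and $\mathcal{L}$ a polynomial of degree at most $1$. Neither is the same at each occurrence.

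\section{Preliminaries}\label{prelim}

\subsection{A covering lemma}

For real numbers $0<w\leq B$, let
\[
\mathcal{R}(w,B)=\{\bx\in[-B,B]^3 : |F(\bx,w)|\leq Bw^2\}.
\]
Given $X_1,X_2,X_3\in\{w,2w,4w,\dots\}$, let $\mathcal{R}_{\mathbf{X}}$ be the part of this set on which $X_i\leq\max(w,|x_i|)<2X_i$ for each $i$. Put
\[
J=\left\lceil\left(\frac{X_1X_2X_3}{Bw^2}\right)^{1/2}\right\rceil.
\]

\begin{lemma}\label{cover}
If $\mathcal{R}_{\mathbf{X}}$ is not empty, then $X_i\leq B$ and $J\ll(B/w)^{1/2}$. For each value of $x_1$, the corresponding section of $\mathcal{R}_{\mathbf{X}}$ is covered by $O(J)$ rectangles of size $X_2/J\times X_3/J$. Moreover,
\[
\vol\mathcal{R}(w,B)\ll B^{5/3}w^{4/3}.
\]
\end{lemma}

\begin{proof}
Clearly $X_i\leq B$. On $\mathcal{R}_{\mathbf{X}}$, either some $X_i$ equals $w$, or $X_1X_2X_3\leq|x_1x_2x_3|\ll wB^2$. In both cases $J\ll(B/w)^{1/2}$.

For the second assertion we may assume that $J\geq2$. Fix $x_1$, and regard $F$ as a quadratic polynomial in $(x_2/X_2,x_3/X_3)\in[-2,2]^2$. Its quadratic coefficients are $a_2wX_2^2$, $x_1X_2X_3$ and $a_3wX_3^2$. One of these has size $\gg X_1X_2X_3\gg J^2Bw^2$, and hence so does the second derivative of $F$ in some fixed direction. The part of $[-2,2]^2$ on which $|F|\leq Bw^2$ therefore has area $O(1/J)$. Its boundary lies on two conics and on the sides of the square. So it meets $O(J)$ squares of a grid of mesh $1/J$.

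It follows that $\vol\mathcal{R}_{\mathbf{X}}\ll X_1X_2X_3/J\leq JBw^2$. There are $O(\log^3(2B/w))$ choices of $\mathbf{X}$, which gives the last assertion.
\end{proof}

\subsection{Kloosterman sums and quadratic congruences}

We use Weil's bound \cite[Corollary 11.12]{IK} in the form
\[
\Kl(m,n;q)=\sum_{l\in(\Z/q\Z)^\times}e\left(\frac{ml+n\bar l}{q}\right)\ll q^{1/2+\eps}\gcd(m,n,q)^{1/2}.
\]

\begin{lemma}\label{hyperbola}
Let $\Lambda\subset\Z^2$ be a lattice of index $D$, and let $T\geq1$ and $m$ be integers. Let $f$ be an integral quadratic form on $\Lambda$ whose discriminant is the square of a $p$-adic unit for every $p\mid T$. The number of $\by=(y_2,y_3)\in\Lambda$ with $f(\by)\equiv m\pmod T$ in a rectangle of size $Y_2\times Y_3$ is
\[
\ll T^\eps\frac{Y_2Y_3}{DT}\Bigg(1+\frac{\gcd(m,T)^{1/2}}{T^{1/2}}\sum_{d\mid T}d^{1/2}\#\mathcal{H}_d\Bigg),
\]
where $\mathcal{H}_d$ is the set of non-zero $(h_2,h_3)\in\Lambda$ with $|h_2|\leq DT/(dY_3)$ and $|h_3|\leq DT/(dY_2)$.
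\end{lemma}

\begin{proof}
Majorize the rectangle by a translate of $\Psi(y_2/Y_2)\Psi(y_3/Y_3)$, where $\Psi\geq0$ is a fixed Schwartz function whose Fourier transform is supported in $[-1,1]$. Apply Poisson summation to the cosets of $T\Lambda$. The dual of $T\Lambda$ consists of the vectors $(h_3,-h_2)/(DT)$ with $\bh\in\Lambda$. So the number in question is
\[
\ll\frac{Y_2Y_3}{DT^2}\sum_{\bh\in\mathcal{H}_1\cup\{\mathbf{0}\}}|\Sigma(\bh)|,\qquad
\Sigma(\bh)=\sum_{\substack{\by\in\Lambda/T\Lambda\\ f(\by)\equiv m\ (T)}}e\left(\frac{y_2h_3-y_3h_2}{DT}\right).
\]
By hypothesis there are coordinates $u,v$ on $\Lambda/T\Lambda$ in which $f=uv$. The additive character becomes $e((lu+l'v)/T)$, and a divisor $d$ of $T$ divides both $l$ and $l'$ exactly when $\bh\in d\Lambda$. Detecting the congruence with additive characters and summing over $u,v$, we get
\[
\Sigma(\bh)=\sum_{d\mid\gcd(l,l',T)}d\Kl(m,ll'/d^2;T/d).
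\]
We estimate this trivially if $\bh=\mathbf{0}$, and by Weil's bound otherwise.
\end{proof}

The next lemma supplies the saving beyond the square-root barrier.

\begin{lemma}\label{incomplete}
Let $q\geq1$ be an integer and let $L\geq1$. Define
\[
\mathcal{K}(m)=\sup_{\alpha,I}\Bigg|\sum_{\substack{l\in I\\ \gcd(l,q)=1}}e\left(\alpha l+\frac{m\bar l}{q}\right)\Bigg|,
\]
where $\alpha$ runs over $\R$ and $I$ over the subintervals of $[-L,L]$. Then
\[
\sum_{m\bmod q}\mathcal{K}(m)\ll qL^{1+\eps}\left(L^{-1/4}+q^{-1/4}\right).
\]
\end{lemma}

\begin{proof}
Let $P_m(\alpha)$ be the sum with $I=[-L,L]$. The sum over a general $I$ is the convolution on $\R/\Z$ of $P_m$ with a Dirichlet kernel, whose $L^{4/3}$-norm is $O(L^{1/4})$. Hence $\mathcal{K}(m)^4\ll L\|P_m\|_4^4$.

Now $q^{-1}\sum_m\|P_m\|_4^4$ counts quadruples with $l_1+l_2=l_3+l_4$ and $\bar l_1+\bar l_2\equiv\bar l_3+\bar l_4\pmod q$. These conditions imply that
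\[
q\mid(l_1+l_2)(l_1-l_3)(l_1-l_4),
\]
and the three factors determine the quadruple. The product vanishes for $O(L^2)$ quadruples. By the divisor bound, it is a non-zero multiple of $q$ for $O(L^{3+\eps}/q)$ quadruples. H\"older's inequality completes the proof.
\end{proof}

\subsection{Arithmetic functions}

For an integer $w\geq1$, put
\[
r(w)=w^{-4}\#\{\bx\bmod w^2 : w^2\mid F(\bx,w)\}.
\]
The homogeneity of $F$ shows that $r$ is multiplicative.

\begin{lemma}\label{r}
We have $r(w)\ll w^\eps$. Moreover,
\[
\sum_{w\leq X}r(w)=XP_1(\log X)+O(X^{3/4}),
\]
where $P_1$ is a quadratic polynomial with leading coefficient $\mathfrak{S}/2$, and
\[
\mathfrak{S}=\prod_p\left(1-\frac1p\right)^3\sum_{\ell\geq0}\frac{r(p^\ell)}{p^\ell}>0.
\]
\end{lemma}

\begin{proof}
For the first claim it suffices to show, for each factorization $w=w_1w_2w_3$, that the left side of \eqref{torsor} is divisible by $w$ for a proportion $O(w^{-1+\eps})$ of the vectors $\by$. We detect this with additive characters.

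For fixed $y_1$, the quadratic form in $y_2,y_3$ has discriminant $\Delta=y_1^2-4a_2a_3w_2^2w_3^2$. The kernel of its Hessian matrix modulo $c$ has at most $\gcd(\Delta,c^2)$ elements. Squaring and differencing, we see that a character of exact order $c\mid w$ has mean at most $c^{-1}\gcd(\Delta,c^2)^{1/2}$ in absolute value over $y_2,y_3$. The congruence $\Delta\equiv0\pmod d$ has $O(d^{1/2+\eps})$ solutions $y_1\bmod d$, so $\gcd(\Delta,c^2)^{1/2}$ has mean $O(c^\eps)$ over $y_1$. There are at most $c$ characters of order $c$, and the first claim follows.

Let $p\nmid a$. If $p^2\mid F(\bx,p)$, then either $p$ divides $\bx$, or it divides exactly one $x_i$, which is then determined modulo $p^2$ by the other two. Thus $r(p)=3(1-1/p)^2+1/p$. Writing $r=\tau_3*\beta$, we obtain $\sum|\beta(n)|n^{-2/3}<\infty$. The second claim now follows from the classical formula for $\sum_{n\leq X}\tau_3(n)$ with error term $O(X^{2/3})$.
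\end{proof}

\begin{lemma}\label{nu}
Let $\chi$ be a Dirichlet character modulo $q$. Let $\nu$ be a multiplicative function supported on squarefree integers, with $|\nu(p)|\leq2$. Assume that, for all $p\nmid q$, the value $\nu(p)$ is given by the same one of the expressions $0$, $1$, $1-1/p$ and $1+\chi(p)$. If $q'\mid q$ and $\gcd(m,q')=1$, then for $X\geq1$,
\[
\sum_{\substack{n\leq X\\ n\equiv m\ (q')}}\nu(n)=X\mathcal{L}(\log X)+O(q^CX^{3/4}),
\]
with $\mathcal{L}$ independent of $X$.
\end{lemma}

\begin{proof}
Detect the congruence with characters $\chi'$ modulo $q'$. According to the case, $\nu\chi'$ has the form $\beta$, $\beta*\chi'$ or $\beta*\chi'*\chi\chi'$, where $\sum|\beta(n)|n^{-2/3}\ll q$. By periodicity and the hyperbola method, the summatory functions of $\chi'$ and $\chi'*\chi\chi'$ are $X\mathcal{L}(\log X)+O(q^CX^{1/2})$, where $\mathcal{L}$ has coefficients $O(q^C)$. Convolving with $\beta$ gives the result.
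\end{proof}

\section{The torsor equation}\label{sectorsor}

Let $\mathcal{T}(B)$ be the set of $(\bx,w,z)\in\Z^5\cap[-B,B]^5$ with $w\geq1$ which represent a point of $U$. We impose no coprimality condition. With $\mathcal{N}(B)=\#\mathcal{T}(B)$, we have
\begin{equation}\label{mobius}
N_{U,H}(B)=\sum_{d\leq B}\mu(d)\mathcal{N}(B/d).
\end{equation}

The factorization of $w$ leading to \eqref{torsor} is not unique, so we replace it by an exact identity. If $p\parallel w$ and $p\nmid a$, define
\[
\lambda_{i,p}(\bx,w)=\#\left\{\rho\in(\Z/p\Z)^\times :
\begin{array}{l}
x_j\equiv\rho x_k\pmod p,\\
x_i\equiv-w(a_j\rho+a_k\bar\rho)\pmod{p^2}
\end{array}\right\}.
\]
The second condition shows that $\lambda_{i,p}\leq2$. We call a quadruple of positive integers $(g,\bw)=(g,w_1,w_2,w_3)$ \emph{admissible} if
\[
n=w_1w_2w_3
\]
is squarefree and coprime to $ag$. In that case we put $\lambda_i=\prod_{p\mid w_i}\lambda_{i,p}(\bx,gn)$.

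\begin{lemma}\label{decomposition}
There are functions $\phi_g$ on $(\Z/g^2\Z)^3$, with $\phi_g\ll g^\eps$, such that for all $\bx\in\Z^3$ and $w\geq1$,
\begin{equation}\label{identity}
\mathbf{1}_{w^2\mid F(\bx,w)}=\sum_{\substack{(g,\bw)\ \mathrm{admissible}\\ gn=w}}\phi_g(\bar n\bx)\lambda_1\lambda_2\lambda_3.
\end{equation}
If a summand is non-zero, then $z=F(\bx,w)/w^2$ is an integer and $g\ll w^\flat\gcd(\bx,w,z)$, where $w^\flat$ is the squarefull part of $w$. The mean value $m_g$ of $\phi_g$ satisfies
\begin{equation}\label{mg}
\sum_{g\geq1}g^{5/4}|m_g|<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\parallel w$ and $p\nmid a$. If $p\mid\bx$, then $p^2\mid F$. If $p\nmid\bx$ and $p^2\mid F$, then $p$ divides exactly one $x_i$. When $p\mid x_i$ and $p\nmid x_jx_k$, we have
\[
F\equiv x_jx_k\big(x_i+w(a_j\rho+a_k\bar\rho)\big)\pmod{p^2},\qquad\rho\equiv x_j\bar x_k\pmod p.
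\]
Hence
\[
\mathbf{1}_{p^2\mid F}=\lambda_{0,p}+\lambda_{1,p}+\lambda_{2,p}+\lambda_{3,p},
\]
where $|\lambda_{0,p}|\leq5$ and $\lambda_{0,p}$ is supported on $p\mid\bx$. For every other prime power $p^\ell\parallel w$, let $\lambda_{0,p}$ be the indicator function of $p^{2\ell}\mid F$.

Multiply over the primes dividing $w$, and let $g$ be the part of $w$ at which $\lambda_{0,p}$ is chosen. All the local conditions are homogeneous in $(\bx,w)$. We therefore obtain \eqref{identity} with $\phi_g(\bx)=\prod_{p\mid g}\lambda_{0,p}(\bx,g)$, and each summand is supported on $w^2\mid F$. In a non-zero summand, a prime $p\mid g$ with $p\nmid aw^\flat$ divides $\bx$, and so divides $z$. This gives the bound for $g$.

Finally, $g^2m_g$ is multiplicative. It is $O(g^\eps)$ by Lemma \ref{r}, and it is $O(1/p)$ at $g=p$. This proves \eqref{mg}.
\end{proof}

On the support of $\lambda_1\lambda_2\lambda_3$ we may write $x_i=w_iy_i$. Then $\lambda_i$ is the number of $\rho\in(\Z/w_i\Z)^\times$ such that
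\begin{equation}\label{lines}
w_jy_j\equiv\rho w_ky_k,\qquad y_i\equiv-gw_jw_k(a_j\rho+a_k\bar\rho)\pmod{w_i}.
\end{equation}

\section{Calculation of Peyre's constant}\label{peyre}

We have $-K_V=\mathcal{O}(2)$. In the chart $z=1$ the equation of $V$ is
\[
(w-Q(\bx)/2)^2=x_1x_2x_3+Q(\bx)^2/4.
\]
A general hyperplane section through the origin has a $\mathbf{D}_4$ singularity. So the origin is an isolated compound du Val point, and is therefore terminal \cite{Reid}. On a resolution, every exceptional divisor then has positive discrepancy. Consequently, the group which replaces the Picard group in the prediction of \cite{BT} is $\Cl(V)$.

The complement of the planes $\Pi_i=\{w=x_i=0\}$ is the affine space with coordinates $\bt=\bx/w$. Hence $\Cl(V)$ is freely generated by $\Pi_1,\Pi_2,\Pi_3$, both over $\Q$ and over $\overline{\Q}$. It follows that $b=3$ and that the cohomological factor $\beta(V)$ is $1$.

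The lines on the quadrics $x_i=tw$ sweep out $V$. A general such line avoids the singular point, meets $\Pi_i$ once, and misses the other two planes. Thus every effective class has non-negative coordinates, and the $\Pi_i$ generate the effective cone. Since $-K_V=2(\Pi_1+\Pi_2+\Pi_3)$, we find
\[
\alpha(V)=\frac1{2!}\int_{\R_{\geq0}^3}\exp(-2(u_1+u_2+u_3))\,\D\bu=\frac1{16}.
\]

This also justifies a claim made in the introduction. Automorphisms of $V$ are linear and permute the $\Pi_i$. One which fixes each plane can be normalized so that $w\mapsto w$ and $x_i\mapsto c_ix_i+c_i'w$. Comparing coefficients in \eqref{V} gives $c_i'=0$ and $c_i^2=c_1c_2c_3$. So $c_i=\pm1$ and $z\mapsto z$, and the automorphism group is finite.

For each place $v$ of $\Q$, let
\[
H_v(\bt)=\max\{1,|t_1|_v,|t_2|_v,|t_3|_v,|F(\bt,1)|_v\}.
\]
The form $\D t_1\wedge\D t_2\wedge\D t_3$ is dual to the section $w^2$ of $-K_V$, so the local densities are
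\[
\omega_v=\int_{\Q_v^3}H_v(\bt)^{-2}\,\D\bt.
\]
The anticanonical height is $H^2$, and $(\log B^2)^2=4(\log B)^2$. The predicted constant is therefore
\begin{equation}\label{constant}
c_{V,H}=4\alpha(V)\beta(V)\,\omega_\infty\prod_p\left(1-\frac1p\right)^3\omega_p
=\frac{\omega_\infty}4\prod_p\left(1-\frac1p\right)^3\omega_p.
\end{equation}

The substitution $\bx=w\bt$ gives
\begin{equation}\label{real}
\int_0^B\vol\mathcal{R}(w,B)\,\frac{\D w}{w^2}=\frac{\omega_\infty}2B^2,
\end{equation}
and the integral converges by Lemma \ref{cover}. The same substitution gives $r(p^\ell)=p^{-\ell}\vol\{\bt:H_p(\bt)\leq p^\ell\}$. Thus $\sum_\ell r(p^\ell)p^{-\ell}=(1-p^{-2})^{-1}\omega_p$, and
\begin{equation}\label{c}
\zeta(2)c_{V,H}=\mathfrak{S}\omega_\infty/4.
\end{equation}

\section{Proof of the main theorem}\label{proof}

\subsection{Restriction of the domain}

We first show that $w$ is usually large and almost squarefree. Put $\gamma=1/192$.

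\begin{lemma}\label{restriction}
We have $\mathcal{N}(B)\ll B^{2+\eps}$. For $R\geq1$, the number of elements of $\mathcal{T}(B)$ satisfying at least one of
\[
w\leq B/R,\qquad w^\flat\geq R,\qquad\gcd(\bx,w,z)\geq R
\]
is $O(B^{2+\eps}R^{-\gamma})$.
\end{lemma}

We deduce this from a bound which holds for each $w$.

\begin{lemma}\label{pointwise}
For $1\leq w\leq B$, the number $N_w$ of primitive vectors in $\mathcal{T}(B)$ with this value of $w$ satisfies
\[
N_w\ll B^{1+\eps}(B/w)^{1-\gamma}(w^\flat)^{7/16}.
\]
\end{lemma}

\begin{proof}
Suppose first that $w\leq B^{1/4}$. By \eqref{V}, the smallest $|x_i|$, say $|x_1|$, is $O((wB)^{1/2})$. Fix $x_1$ and $z$. The equation then says that a binary quadratic form in $x_2,x_3$ takes the value $w(zw-a_1x_1^2)$, and this form has non-zero discriminant by the definition of $U$. There are $O(B^\eps)$ solutions if the value is non-zero, by the usual divisor bound for binary quadratic forms. The value vanishes for at most one $z$, which contributes $O(B)$ solutions. So $N_w\ll B^{3/2+\eps}w^{1/2}\leq B^{1+\eps}(B/w)^{5/6}$, as required.

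From now on $w>B^{1/4}$. By symmetry we may assume that $w_1=\gcd(x_1,w)$ is the largest of the numbers $\gcd(x_i,w)$. Write $w=w_1T$ and $x_1=w_1y$. Then $\gcd(y,T)=1$ and $T\mid x_2x_3$, so we can write $T=w_2w_3$, $x_2=w_2y_2$ and $x_3=w_3y_3$. Note that $w_2,w_3\leq w_1$. At the cost of a factor $B^\eps$, we fix $w_1,w_2,w_3$ and assume that $\bx\in\mathcal{R}_{\mathbf{X}}$. Equation \eqref{torsor} reads
\begin{equation}\label{fibre}
q_y(y_2,y_3):=a_2w_2^2y_2^2+yy_2y_3+a_3w_3^2y_3^2=w_1(zT-a_1w_1y^2).
\end{equation}
The discriminant $\Delta=y^2-4a_2a_3T^2$ is non-zero. For each $p\mid T$, including $p=2$, it is the square of a $p$-adic unit.

\smallskip
\emph{Reduction to lattices.} Fix $y$, and consider the condition $p^\ell\mid q_y$, where $p^\ell\parallel w_1$. If $q_y$ is isotropic over $\Q_p$, it is a product of two linear forms over $\Z_p$. The condition then defines a union of at most $\ell+1$ lattices, each of index dividing $p^\ell$.

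If $q_y$ is anisotropic, then $p\nmid T$ and $|q_y|_p^{1/2}$ is an ultrametric norm. The condition defines a single lattice, which contains $p^{\lceil\ell/2\rceil}\Z^2$. Its index divides $p^\ell$, unless $\ell$ is odd and the lattice equals $p^{(\ell+1)/2}\Z^2$. In that case \eqref{fibre} gives $p\mid z$, and the solution is not primitive.

Therefore $(y_2,y_3)$ lies in one of $O(B^\eps)$ lattices $\Lambda$, depending on $y$, on which $f=q_y/w_1$ is integral. Each has index $D=w_1/s$ for some $s\mid w_1$. The discriminant of $f$ on $\Lambda$ is $\Delta/s^2$, so $s^2\mid\Delta$ and $\gcd(s,T)=1$. We fix $s$, and put
\[
Y=\frac{2X_1}{w_1},\qquad Y_2=\frac{X_2}{Jw_2},\qquad Y_3=\frac{X_3}{Jw_3},\qquad c=\gcd(w_1,T).
\]
Thus $|y|,T\leq Y$ and $c^2\mid w^\flat$. We apply Lemma \ref{hyperbola}, with $m=-a_1w_1y^2$, to each of the $O(J)$ rectangles given by Lemma \ref{cover}. Here $\gcd(m,T)\ll c$. We then sum over $y$, suppressing factors $B^\eps$.

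\smallskip
\emph{The zero frequency.} We have $s\leq|\Delta|^{1/2}\ll Y$, so $\ll Y/s$ values of $y$ satisfy $s\mid\Delta$. The contribution is
\[
\ll J\,\frac Ys\,\frac{Y_2Y_3}{DT}\ll\frac{X_1X_2X_3}{Jw^2}\leq JB.
\]

\smallskip
\emph{The other frequencies.} Fix $d\mid T$. Each pair $(y,\bh)$ which occurs satisfies $w_1\mid q_y(\bh)$, and has weight
\[
\ll\frac{JY_2Y_3(cd)^{1/2}}{DT^{3/2}}.
\]
If $h_2h_3\neq0$, then $|h_2h_3|\leq L=D^2T^2/(d^2Y_2Y_3)$. The congruence is linear in $y$, so it has $\ll1+Y\gcd(h_2h_3,w_1)/w_1$ solutions. There are thus $\ll L(1+Y/w_1)$ such pairs. Since $T^{1/2}\leq w_1$, they contribute
\[
\ll Jc^{1/2}T^{1/2}(w_1+Y)\ll JB(w^\flat)^{1/4}.
\]

Suppose now that $h_3=0$, the case $h_2=0$ being symmetric. Then $h_2$ is a non-zero multiple of the least positive integer $h_0$ with $w_1\mid a_2w_2^2h_0^2$. There are $\ll YDT/(dY_3h_0)$ pairs, and they contribute
\begin{equation}\label{axis}
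\ll\frac{JYY_2c^{1/2}}{T^{1/2}h_0}\ll\frac{B^2}{w}\cdot\frac{(cw_3/w_2)^{1/2}}{h_0}.
\end{equation}
Write $w_1=uv$ with $v=\gcd(w_1,w^\flat)$. We have $h_0\gg u$ and $h_0\gg w_1^{1/2}/w_2$. Taking the geometric mean and using $w_3\leq w_1$, we get
\[
\frac{(w_3/w_2)^{1/2}}{h_0}\ll\left(\frac vu\right)^{1/4}.
\]
Since $c$ divides both $v$ and $w^\flat/v$, we have $c\leq v^{1/4}(w^\flat/v)^{3/4}$. Also $u\geq w^{1/3}/w^\flat$. The last factor in \eqref{axis} is therefore
\[
\ll(w^\flat)^{3/8}u^{-1/4}\leq(w^\flat)^{3/8}u^{-1/16}\leq(w^\flat)^{7/16}w^{-1/48}.
\]
As $J\ll(B/w)^{1/2}$ and $w^{-1/48}\leq B^{-\gamma}$, all the contributions are acceptable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restriction}]
There are $O(X^{1/2})$ squarefull integers up to $X$. Hence, for all $X,R>0$,
\[
\sum_{w\leq X,\ w^\flat\geq R}(w^\flat)^{7/16}\ll XR^{-1/16}.
\]
By Lemma \ref{pointwise} and partial summation, $\mathcal{T}(B)$ contains $O(B^{2+\eps})$ primitive vectors. Of these, $O(B^{2+\eps}R^{-\gamma})$ have $w\leq B/R$, and $O(B^{2+\eps}R^{-1/16})$ have $w^\flat\geq R$. A general element is $d$ times a primitive element of $\mathcal{T}(B/d)$, and $(dw)^\flat\leq d^2w^\flat$. Summing over $d$ gives all the assertions.
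\end{proof}

\subsection{Setting up}

Let $B_0$ be large, and put $\theta=B_0^{-\eta}$, where $0<\eta\leq1/8$ is an absolute constant to be chosen at the end. We fix $B_0$ and let $B$ vary in $[B_0,8B_0]$. The polynomials $\mathcal{L}$ below may depend on $B_0$, but not on $B$. We write $X\lesssim Y$ for $|X|\ll\theta^{-C}Y$, where $C$ does not depend on $\eta$. This notation absorbs divisor functions and logarithms.

Choose smooth functions $\psi,\psi_0:\R\to[0,1]$ as follows. The function $\psi$ is $1$ on $[-1,1]$, vanishes outside $[-1-\theta,1+\theta]$, and satisfies $\psi^{(\ell)}\ll_\ell\theta^{-\ell}$. The function $\psi_0$ is fixed, vanishes on $(-\infty,1]$, and is $1$ on $[2,\infty)$. Put
\[
W(\bu,v)=\psi_0(v/\theta)\psi(v)\psi(u_1)\psi(u_2)\psi(u_3)\psi\big(F(\bu,v)/v^2\big).
\]
The derivatives of $W$ of order $\ell$ are $O_\ell(\theta^{-C\ell})$. Define
\[
I_1(u_1,v)=\iint W(\bu,v)\,\D u_2\,\D u_3,\qquad I(v)=\int I_1(u_1,v)\,\D u_1.
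\]
Lemma \ref{cover} and \eqref{real} give
\begin{equation}\label{I}
I(v)\ll v^{4/3},\qquad\int_0^\infty I(v)\frac{\D v}{v^2}=\frac{\omega_\infty}2+O(\theta^{1/3}).
\end{equation}

Let $\mathcal{N}_W(B)$ be the sum of $W(\bx/B,w/B)$ over $\mathcal{T}(2B)$. For admissible $(g,\bw)$, set
\begin{align*}
S(g,\bw)&=\sum_{\bx\in\Z^3}W\left(\frac{\bx}B,\frac{gn}B\right)\phi_g(\bar n\bx)\lambda_1\lambda_2\lambda_3,\\
M(g,\bw)&=B^3I\left(\frac{gn}B\right)m_g\frac{\varphi(n)}{n^3}.
\end{align*}
Let $S_U(g,\bw)$ be the part of $S(g,\bw)$ coming from points of $U$. By Lemmas \ref{decomposition} and \ref{restriction},
\begin{equation}\label{NW}
\mathcal{N}_W(B)=\sum_{g\leq1/\theta}\sum_{\bw}S_U(g,\bw)+O(B^{2+\eps}\theta^{\gamma/2}).
\end{equation}
All such sums are over admissible quadruples.

Until Section \ref{conclusion} we assume that $g\leq1/\theta$. The terms vanish unless $\theta^2B\leq n\leq2B$. By cyclic symmetry we may assume that $w_1\geq w_2,w_3$, breaking ties by the index. For fixed $w_2,w_3$, this restricts $w_1$ to an interval. We write
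\[
T=w_2w_3\leq w_1^2.
\]

\begin{lemma}\label{cones}
The points with $x_i^2=4a_ja_kw^2$ contribute $\lesssim B/(w_jw_k)$ to $S(g,\bw)$ in absolute value. In particular, $S-S_U\lesssim B/T$.
\end{lemma}

\begin{proof}
Here $x_i=tw$, where $t\in\Z$ and $t^2=4a_ja_k$. The condition $w^2\mid F$ gives $w\mid(2a_jx_j+tx_k)^2$, so $w_i\mid2a_jx_j+tx_k$. Since $w\mid x_i$, the non-vanishing of $\lambda_j\lambda_k$ forces $w_jw_k$ to divide both $x_j$ and $x_k$. There are thus $O(B/(w_jw_k))$ choices of $x_k$, and each determines $x_j$ modulo $n$.
\end{proof}

\subsection{Application of Lemma \ref{incomplete}}

We substitute $x_i=w_iy_i$ and apply Poisson summation to $\by$ modulo $g^2n$. By \eqref{lines}, the complete sum modulo $w_i$ equals $w_iK_i(\bh)$, where
\begin{equation}\label{K}
K_i(\bh)=\sum_{\substack{\rho\in(\Z/w_i\Z)^\times\\ \rho w_kh_j+w_jh_k\equiv0\ (w_i)}}e\left(-\frac{\bar gh_i(a_j\rho+a_k\bar\rho)}{w_i}\right).
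\end{equation}
Consequently,
\begin{equation}\label{poisson}
S(g,\bw)=\frac{B^3}{n^3}\sum_{\bh\in\Z^3}\widehat W\left(\Big(\frac{Bh_i}{g^2nw_i}\Big)_{i},\frac{gn}B\right)E(\bh)K_1(\bh)K_2(\bh)K_3(\bh).
\end{equation}
Here $\widehat W$ is the Fourier transform in $\bu$, and
\[
E(\bh)=g^{-6}\sum_{\by\bmod g^2}\phi_g(\bar n\bx)\,e\left(\frac{\bar n\,\bh\cdot\by}{g^2}\right).
\]
With a negligible error we may restrict to $|h_i|\leq Zw_i$, where $Z=\theta^{-C}$. The term $\bh=\mathbf{0}$ is $M(g,\bw)$. Let $S_0(g,\bw)$ be the sum of all the terms of \eqref{poisson} with $h_2=h_3=0$.

There are about $B$ frequencies, and $|K_1K_2K_3|=1$ when the $h_i$ are coprime to $n$. We therefore need cancellation between the frequencies.

\begin{lemma}\label{barrier}
We have $S(g,\bw)-S_0(g,\bw)\lesssim BT^{-1/16}$.
\end{lemma}

\begin{proof}
The sum \eqref{K} is empty unless $\gcd(h_j,w_i)=\gcd(h_k,w_i)$. Call this common value $d_i$. Then $\rho$ is determined modulo $w_i/d_i$ and is an arbitrary unit modulo $d_i$, so $|K_i|\leq d_i$. We fix $d_1,d_2,d_3$, and write $h_i=d_jd_kl_i$. There are three cases.

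\smallskip
\emph{Case 1: $h_1h_2h_3\neq0$.} There are $\lesssim n/(d_1d_2d_3)^2$ such frequencies, so their contribution is
\begin{equation}\label{first}
\lesssim\frac{n}{d_1d_2d_3}.
\end{equation}

For a second bound, we expand $E$ and the $K_i$. We fix $h_2$, $h_3$, the class of $\by$ modulo $g^2$, and the class modulo $d_i$ of the variable $\rho_i$ in each $K_i$. Put $q=T/(d_2d_3)$. The only arithmetic condition on $l_1$ is $\gcd(l_1,q)=1$. The phases coming from $E$ and $K_1$ are linear in $l_1$. In $K_2$ and $K_3$ we have
\[
\rho_2\equiv-w_3h_1\overline{w_1h_3}\pmod{w_2/d_2},\qquad
\rho_3\equiv-w_1h_2\overline{w_2h_1}\pmod{w_3/d_3}.
\]
The terms $a_3\rho_2$ and $a_2\bar\rho_3$ therefore also give linear phases. The terms $a_1\bar\rho_2$ and $a_1\rho_3$ give unit multiples of $h_2h_3\bar l_1$, modulo $w_2/d_2$ and $w_3/d_3$ respectively. Hence, up to a factor independent of $l_1$, the total phase is
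\[
e\left(\alpha l_1+\frac{u\,l_2l_3\,\bar l_1}{q}\right).
\]
Here $\alpha$ is a real number depending on the fixed data, and $u$ is a unit modulo $q$ which does not depend on $h_2,h_3$.

The weight $\widehat W$ has total variation $\lesssim1$ in $l_1$. By partial summation, the sum over $l_1$ is $\lesssim\mathcal{K}(ul_2l_3)$, in the notation of Lemma \ref{incomplete} with $L=Zw_1$. Since $0<|l_2l_3|\leq Z^2q$, each residue modulo $q$ arises from $\lesssim1$ pairs $(l_2,l_3)$. By Lemma \ref{incomplete}, the contribution is
\begin{equation}\label{second}
\lesssim d_1d_2d_3\,qw_1\left(w_1^{-1/4}+q^{-1/4}\right)\ll d_1d_2d_3\,nT^{-1/8}.
\end{equation}
The geometric mean of \eqref{first} and \eqref{second} is $nT^{-1/16}$.

\smallskip
\emph{Case 2: $h_1=0$ and $h_2h_3\neq0$.} Now $d_2=w_2$ and $d_3=w_3$. There are $\lesssim d_1^{-2}$ frequencies, and each contributes $\lesssim d_1T$. The total is $\lesssim T\leq nT^{-1/2}$.

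\smallskip
\emph{Case 3: exactly one of $h_2,h_3$ is zero.} Say $h_3=0$. Then $d_1=w_1$ and $d_2=w_2$. As $h_2$ is a non-zero multiple of $w_1d_3$ with $|h_2|\leq Zw_2\leq Zw_1$, we have
\[
w_1\leq Zw_2,\qquad d_3\leq Z,\qquad\gcd(h_2,w_2)\leq Z.
\]
Since also $w_2\mid h_1$, there are $\lesssim1$ frequencies. The sum $K_2$ is a complete Kloosterman sum, so $K_2\lesssim w_2^{1/2}$. The total is $\lesssim w_1w_2^{1/2}\leq nw_2^{-1/2}\lesssim nT^{-1/4}$.
\end{proof}

\subsection{Summation over $w_1$}

We undo the Poisson summation in $h_1$ in the definition of $S_0$, and write $y=y_1$. For fixed $y$, we compute the means over $y_2,y_3$ from \eqref{lines}. The mean of $\lambda_2\lambda_3$ is $\varphi(T)/T^2$. The mean of $\lambda_1$ is $\nu_y(w_1)/w_1$, where $\nu_y(w_1)$ counts the roots of
\begin{equation}\label{roots}
gT(a_2\rho^2+a_3)+y\rho\equiv0\pmod{w_1}.
\end{equation}
Thus
\[
\nu_y(w_1)=\sum_{d\mid w_1}\left(\frac{\Delta_y}{d}\right),\qquad\Delta_y=y^2-4a_2a_3g^2T^2.
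\]
If $\Phi_g$ denotes the mean of $\phi_g$ over its last two variables, we obtain
\begin{equation}\label{S0}
S_0(g,\bw)=\frac{B^2\varphi(T)}{T^3w_1}\sum_{d\mid w_1}\sum_{y\in\Z}I_1\left(\frac{w_1y}B,\frac{gTw_1}B\right)\Phi_g(y\overline T)\left(\frac{\Delta_y}{d}\right).
\end{equation}
Only values $y\lesssim T$ occur.

\begin{lemma}\label{large}
For fixed $g,w_2,w_3$, we have
\[
\sum_{w_1}\big(S_0(g,\bw)-M(g,\bw)\big)\lesssim B^2T^{-5/4}.
\]
\end{lemma}

\begin{proof}
For $p\mid w_1$, the sum $\sum_{y\bmod p}(\Delta_y/p)e(hy/p)$ equals $-1$ if $p\mid h$. Otherwise \eqref{roots} shows that it is a Kloosterman sum, of absolute value at most $2p^{1/2}$. By Poisson summation modulo $g^2d$, the sum over $y$ in \eqref{S0} is therefore
\begin{equation}\label{ysum}
\frac B{w_1}I\left(\frac{gn}B\right)m_g\frac{\mu(d)}d+O(\theta^{-C}d^{1/2}).
\end{equation}
Inserting the first term in \eqref{S0} for all $d\mid w_1$ gives exactly $M(g,\bw)$. We use \eqref{ysum} for $d\leq T^{3/2}$. After summation over $w_1$, its error term contributes $\lesssim B^2T^{-5/4}$. The omitted main terms, with $d>T^{3/2}$, contribute $\lesssim B^2T^{-5/2}$.

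It remains to treat the terms of \eqref{S0} with $d>T^{3/2}$. By the divisor bound, $\Delta_y$ is a square for $\lesssim1$ values of $y$. These contribute $\lesssim B^2T^{-2}$.

For any other $y$, the symbol $(\Delta_y/d)$ on odd $d$ is a non-principal character $\chi$ to a modulus $q\lesssim T^2$. Fix $m=w_1/d$. M\"obius inversion and the P\'olya--Vinogradov inequality give
\[
\sum_{\substack{d\leq X\\ \gcd(d,agTm)=1}}\mu^2(d)\chi(d)\lesssim\sum_{l\geq1}\min\left(\frac X{l^2},q^{1/2}\right)\lesssim(XT)^{1/2}.
\]
The weight $I_1$ has total variation $\lesssim1$ in $d$. Taking the factor $1/w_1=1/(dm)$ into account, the sum over $d>T^{3/2}$ is $\lesssim m^{-1}T^{-1/4}$. Summing over $m$ and $y$, we obtain a total of $\lesssim B^2T^{-2}\cdot T^{3/4}$.
\end{proof}

Lemmas \ref{barrier} and \ref{large} save nothing when $T$ is small. In that range we show that only the lower order terms are affected.

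\begin{lemma}\label{small}
Fix $g,w_2,w_3$ with $T\leq B_0^{1/4}$. Each of the sums $\sum_{w_1}S_U(g,\bw)$ and $\sum_{w_1}M(g,\bw)$ has the form
\[
B^2\mathcal{L}(\log B)+O(\theta^{-C}T^CB^{7/4}).
\]
\end{lemma}

\begin{proof}
The condition $w_1>w_2,w_3$ now follows from the support of $W$. Let $G$ be a smooth function independent of $B$, supported in $[\theta^2/T,2]$, with $G,G'\lesssim T^C$. If $\nu$ and $q'$ are as in Lemma \ref{nu} with $q\lesssim T^C$, then partial summation gives
\begin{equation}\label{G}
\sum_{w_1\equiv m\ (q')}G\left(\frac{w_1}B\right)\frac{\nu(w_1)}{w_1}=\mathcal{L}(\log B)+O(\theta^{-C}T^CB^{-1/4}).
\end{equation}
We impose admissibility by setting $\nu(p)=0$ for $p\mid agT$. Taking $G(t)=I(gTt)/t$, and $\nu(p)=1-1/p$ for the other primes, proves the assertion for $M$.

We turn to $S_U$. By Lemma \ref{cones}, the cones with $i=2,3$ contribute $\lesssim\sum_{w_1}B/w_1\lesssim B$, so we need not remove them. Removing the cones with $i=1$ means omitting the $y$ with $\Delta_y=0$.

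Fix one of the remaining values of $y$, with $|y|\leq ZT$, and apply Poisson summation to $y_2,y_3$ only. As before we may restrict to $|h_2|\leq Zw_2$ and $|h_3|\leq Zw_3$. These ranges do not depend on $B$. The frequency $\bh=(h_2,h_3)$ contributes
\[
\frac{B^2}T\,G\left(\frac{w_1}B\right)E'(w_1)\,\frac{\nu(w_1)}{w_1},
\]
where the three factors are as follows. The function $G(t)$ is the Fourier transform of $W(yt,\cdot,\cdot,gTt)$ at the point $(h_2/w_2,h_3/w_3)/(g^2Tt)$. The factor $E'(w_1)\lesssim1$ is the normalized complete sum modulo $g^2T$, and it depends on $w_1$ only modulo $g^2T$. Finally, $\nu(w_1)$ is the number of roots of \eqref{roots} which also satisfy
\[
\rho w_3h_2+w_2h_3\equiv0\pmod{w_1}.
\]

The function $\nu$ is multiplicative, and $\nu(p)\leq2$. Let $p\nmid agT$. If $\bh=\mathbf{0}$, then $\nu(p)=1+(\Delta_y/p)$. If $\bh\neq\mathbf{0}$, consider the resultant
\[
\mathcal{D}=gT(a_2w_2^2h_3^2+a_3w_3^2h_2^2)-yTh_2h_3.
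\]
If $\mathcal{D}\neq0$, then $\nu(p)=0$ for $p\nmid\mathcal{D}$. If $\mathcal{D}=0$, then $h_2h_3\neq0$, and $\nu(p)=1$ for $p\nmid h_2h_3$. In every case \eqref{G} applies with $q'=g^2T$. We conclude by summing over the $\lesssim T^C$ choices of $y$, of $\bh$ and of the class of $w_1$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

Let $1\leq T_0\leq B_0^{1/4}$. In \eqref{NW} we use Lemmas \ref{cones}, \ref{barrier} and \ref{large} when $T>T_0$, noting that there are $O(B/T)$ values of $w_1$. We use Lemma \ref{small} when $T\leq T_0$. For some absolute constant $C_0\geq1$, this gives
\begin{multline}\label{assembled}
\mathcal{N}_W(B)=\sum_{g\leq1/\theta}\sum_{\bw}M(g,\bw)+B^2\mathcal{L}(\log B)\\
+O\left(B^{2+\eps}\theta^{\gamma/2}+\theta^{-C_0}B^2T_0^{-1/16}+\theta^{-C_0}T_0^{C_0}B^{7/4}\right).
\end{multline}

We next remove the restriction on $g$. By \eqref{I} and \eqref{mg},
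\[
\sum_{g>1/\theta}\sum_{\bw}|M(g,\bw)|\ll B^{5/3}\sum_{g>1/\theta}g^{4/3}|m_g|\sum_{n\leq2B/g}\frac{\tau_3(n)}{n^{2/3}}\ll B^{2+\eps}\theta^{1/4}.
\]
Taking the mean over $\bx$ in \eqref{identity} and applying Lemma \ref{r}, we find that the complete sum of the $M(g,\bw)$ is
\[
B^3\sum_{w\geq1}\frac{r(w)}{w^2}I\left(\frac wB\right)
=B^2\int_0^\infty I(v)\,(P_1+P_1')(\log Bv)\,\frac{\D v}{v^2}+O(\theta^{-C_0}B^{7/4}),
\]
after increasing $C_0$ if necessary. The integral is a quadratic polynomial in $\log B$. By \eqref{I} and \eqref{c}, its leading coefficient is $\zeta(2)c_{V,H}+O(\theta^{1/3})$.

We now choose $T_0=B_0^{1/(8C_0)}$ and $\eta=1/(256C_0^2)$, and take $\eps$ small enough. Every error term then saves a power of $B$, and we have proved the following.

\begin{lemma}\label{local}
There is an absolute constant $\delta_1>0$ with the following property. For each large $B_0$ there is a quadratic polynomial $P_{B_0}$, with leading coefficient $\zeta(2)c_{V,H}$, such that
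\[
\mathcal{N}_W(B)=B^2P_{B_0}(\log B)+O(B^{2-\delta_1})\qquad(B_0\leq B\leq8B_0).
\]
The implied constant does not depend on $B_0$.
\end{lemma}

It remains to remove the smooth weight and the dependence on $B_0$. By the definition of $W$ and Lemma \ref{restriction},
\[
\mathcal{N}_W\left(\frac B{1+\theta}\right)\leq\mathcal{N}(B)\leq\mathcal{N}_W(B)+O(B^{2+\eps}\theta^\gamma).
\]
Lemmas \ref{restriction} and \ref{local} show that $P_{B_0}\ll B_0^\eps$ on $[\log B_0,\log8B_0]$. Since $P_{B_0}$ is quadratic, its derivative satisfies the same bound there. Hence, for some absolute $\delta_2\in(0,1)$,
\begin{equation}\label{sharp}
\mathcal{N}(B)=B^2P_{B_0}(\log B)+O(B^{2-\delta_2})\qquad(2B_0\leq B\leq8B_0).
\end{equation}

We apply this with $B_0=2^\ell$ and with $B_0=2^{\ell+1}$. The difference $P_{2^{\ell+1}}-P_{2^\ell}$ has degree at most $1$, and it is $O(2^{-\delta_2\ell})$ on $[\log2^{\ell+2},\log2^{\ell+3}]$. Its coefficients are therefore $O(\ell2^{-\delta_2\ell})$. So the $P_{2^\ell}$ converge to a polynomial $P_\infty$ with leading coefficient $\zeta(2)c_{V,H}$, and the coefficients of $P_\infty-P_{2^\ell}$ are $O(\ell2^{-\delta_2\ell})$. Now \eqref{sharp} gives
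\[
\mathcal{N}(B)=B^2P_\infty(\log B)+O(B^{2-\delta_2/2})\qquad(B\geq1).
\]
Substituting this in \eqref{mobius} divides the leading coefficient by $\zeta(2)$, and proves Theorem \ref{main} with $\delta=\delta_2/2$.

\end{document}
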